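\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\boldsymbol{\beta}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\II}[2]{[\![#1,#2]\!]}

\title{A convexity proof of the Pisot criterion in alternate bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

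\begin{document}

\begin{abstract}
Let $\B=(\beta_0,\ldots,\beta_{p-1})$ be an alternate base with product $\delta$. Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a proved that the $\B$-representations of zero over large enough alphabets are accepted by a finite B\"uchi automaton exactly when $\delta$ is a Pisot number and every $\beta_i$ lies in $\Q(\delta)$. Their proof depends on the theorem of Akiyama and Komornik on discrete spectra. Our first purpose is to give a short self-contained proof, in which the conjugates of $\delta$ are bounded by means of a convex polygon and the triangle inequality. It works with smaller alphabets, and it yields the difficult implication of the Akiyama--Komornik theorem instead of using it. Our second purpose is to recover, also by short arguments, the necessary condition and the sufficient condition for $\B$ to be a Parry alternate base, and the normalization automaton.
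\end{abstract}

\maketitle

\section{Introduction}

An alternate base is a tuple $\B=(\beta_0,\ldots,\beta_{p-1})$ of real numbers greater than $1$, used cyclically in place of a single real base~\cite{CC}. Its arithmetic is governed by the product $\delta=\beta_0\cdots\beta_{p-1}$.

For a single base $\beta$, finite automata and Pisot numbers are closely related. Frougny~\cite{Frougny} showed that the representations of zero in a Pisot base, over any alphabet of integers, are accepted by a finite B\"uchi automaton. Berend and Frougny~\cite{BF} proved the converse. Frougny and Pelantov\'a~\cite{FP} then showed that the digits of modulus at most $\ceil{\beta}-1$ already suffice for the converse. They deduced this from a theorem of Akiyama and Komornik~\cite{AK}, later strengthened by Feng~\cite{Feng}: if $1<\beta<m+1$ and the values at $\beta$ of the integer polynomials of height at most $m$ have no accumulation point, then $\beta$ is a Pisot number.

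Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a extended this characterization to alternate bases~\cite[Theorem~28]{CCMP}. The algebraic condition becomes that $\delta$ is a Pisot number and $\beta_0,\ldots,\beta_{p-1}\in\Q(\delta)$. To prove its necessity, they convert the automaton into one that reads real digits in base $\delta$, and show by a compactness argument that the associated spectrum has no accumulation point. They then study a polynomial system with the Perron--Frobenius theorem, and finally invoke the Akiyama--Komornik theorem. This last step carries most of the difficulty. The proof in~\cite{AK} builds on lemmas of Erd\H os and Komornik~\cite{EK} and constructs special representations of zero in four cases, according to the position of a conjugate. The unit circle requires a delicate limiting argument. Bandt and Meyer~\cite[Theorem~4]{BM} recently obtained the Pisot property by classical harmonic analysis, but they assume uniform discreteness over a larger alphabet.

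In Theorem~\ref{thm:main}, we prove the characterization from textbook facts on algebraic integers. The automaton directly bounds the number of points of the spectrum in $[0,1]$. Given a conjugate $\gamma\ne\delta$ of $\delta$, we build from these points a convex polygon $C\subset\C$ such that $\gamma C\subseteq C$. If $|\gamma|\ge1$, the polygon collapses to $\{0\}$, and the triangle inequality then gives a contradiction. The argument is the same for all conjugates, on the unit circle or not. It only needs the $i$-th alphabet to contain the digits of modulus at most $\ceil{\beta_i}-1$, whereas in~\cite{CCMP} one alphabet has to reach $\ceil{\delta}-1$. We also reprove the three results announced in the abstract of~\cite{CCMP}: Theorems~14, 25 and~32 there are Theorem~\ref{thm:parry}, Corollary~\ref{cor:parry} and Theorem~\ref{thm:norm} here.

The new argument is that of Section~\ref{sec:conj}, and it has two antecedents. Following pairs of points under inflation is suggested by the overlap algorithm for self-similar tilings~\cite{Solomyak}. The final estimate is a version, for periodically varying bases, of the Enestr\"om--Kakeya argument by which one proves Brauer's theorem~\cite{Brauer}. Avila and Delecroix~\cite{AD} use a norm estimate in the same spirit to show that certain products of matrices are Pisot. The other sections rely on standard ideas, which are credited where they occur.

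Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:parry} deals with the algebraicity of the bases, and Section~\ref{sec:conj} with the conjugates of $\delta$. The characterization is assembled in Section~\ref{sec:main} and applied to normalization in Section~\ref{sec:norm}. Two questions close the paper.

\section{Preliminaries}
\label{sec:prelim}

We write $\II{a}{b}$ for the set of integers from $a$ to $b$.

\subsection{Numbers}
A \emph{Pisot number} is an algebraic integer $\delta>1$ such that $|\sigma(\delta)|<1$ for every field embedding $\sigma\colon\Q(\delta)\to\C$ other than the inclusion. We use two basic facts. If $\delta\Lambda\subseteq\Lambda$ for a non-zero finitely generated subgroup $\Lambda$ of $\R$, then $\delta$ is an algebraic integer. A number field contains only finitely many algebraic integers all of whose conjugates lie in a given disc.

\subsection{Words and automata}
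Alphabets are finite sets of integers, and letters are indexed from $0$. A \emph{B\"uchi automaton} is a directed graph with edges labeled by letters, in which some vertices, or \emph{states}, are declared initial and some final. It \emph{accepts} the labels of the infinite paths that start at an initial state and visit final states infinitely often.

\subsection{Alternate bases}
We fix an alternate base $\B=(\beta_0,\ldots,\beta_{p-1})$ with product $\delta$. All $p$-tuples are extended periodically, so that $\beta_{n+p}=\beta_n$. We put $m_n=\ceil{\beta_n}-1$, so that
\[
	1\le m_n<\beta_n\le m_n+1.
\]
The value of a bounded sequence of integers $z$ read from position $n$ is
\[
	\val_n(z)=\sum_{k=0}^{+\infty}\frac{z_k}{\beta_n\cdots\beta_{n+k}}.
\]
The \emph{greedy expansion} of $x\in[0,1]$ from position $n$ is the word $e_0e_1\cdots$ given by $r_0=x$, $e_k=\floor{\beta_{n+k}r_k}$ and $r_{k+1}=\beta_{n+k}r_k-e_k$. We call $r_k$ the \emph{remainder at position $n+k$}. The base $\B$ is a \emph{Parry alternate base} if the greedy expansions of $1$ from the positions $0,\ldots,p-1$ are all eventually periodic. These are the bases whose shift is sofic~\cite{CC}.

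Let $R_n$ be the set of remainders that occur in these $p$ expansions at positions congruent to $n$ modulo $p$. Note that $1\in R_n$. Given the position modulo $p$, the remainder $r_k=\val_{n+k}(e_ke_{k+1}\cdots)$ and the tail $e_ke_{k+1}\cdots$ determine each other. Hence $\B$ is a Parry alternate base if and only if all the sets $R_n$ are finite.

\subsection{Spectra and representations of zero}
Let $\D=(D_0,\ldots,D_{p-1})$ be a tuple of alphabets. A finite or infinite word $a$ is \emph{over $\D$} if $a_k\in D_k$ for every $k$. We denote by $Z(\B,\D)$ the set of infinite words $a$ over $\D$ with $\val_0(a)=0$.

For a finite word $w=a_0\cdots a_{n-1}$, put $s(w)=\sum_{k=0}^{n-1}a_k\beta_{k+1}\cdots\beta_{n-1}$. Then $s(wa)=\beta_ns(w)+a$ for every digit $a$, and for every bounded sequence $z$,
\begin{equation}
\label{eq:split}
	\beta_0\cdots\beta_{n-1}\,\val_0(wz)=s(w)+\val_n(z).
\end{equation}
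The \emph{spectra} of $\B$ over $\D$ are the sets
\[
	X_n(\D)=\{s(w) : w \text{ is a finite word over } \D,\ |w|\equiv n \bmod p\}.
\]
We are mostly interested in the tuple $\M=(\II{-m_i}{m_i})_{0\le i<p}$ and in the sets
\[
	F_n=X_n(\M)\cap[0,1].
\]
Clearly $F_{n+p}=F_n$ and $0,1\in F_n$. Since $X_{n+1}(\M)$ is symmetric about $0$, we have
\begin{equation}
\label{eq:closed}
	u\in\beta_nF_n,\quad a\in\II{0}{m_n},\quad |u-a|\le1
	\quad\Longrightarrow\quad |u-a|\in F_{n+1}.
\end{equation}
In particular, the fractional part of any $u\in\beta_nF_n$ lies in $F_{n+1}$, because either $u$ is an integer or $\floor{u}\le m_n$. It follows that
\begin{equation}
\label{eq:RF}
	R_n\subseteq F_n\quad\text{for all } n.
\end{equation}

\section{Algebraicity of Parry alternate bases}
\label{sec:parry}

The result of this section is~\cite[Theorem~14]{CCMP}; see~\cite{CCK} for an extension obtained by the original method. In the proof below, the first paragraph amounts to viewing $\delta$ as an eigenvalue of an integer matrix, as is also done in~\cite[Lemma~23]{CCMP2}. The rest replaces the Perron--Frobenius theorem used in~\cite{CCMP} by the maximum principle that underlies it.

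\begin{theorem}
\label{thm:parry}
The product $\delta$ of a Parry alternate base is an algebraic integer, and $\Q(\delta)$ contains $\beta_0,\ldots,\beta_{p-1}$.
\end{theorem}

\begin{proof}
Let $\Lambda_n$ be the additive group generated by the finite set $R_n$. Since $\beta_nR_n\subseteq\Z+R_{n+1}$ and $1\in R_{n+1}$, we have $\beta_n\Lambda_n\subseteq\Lambda_{n+1}$. Thus $\delta\Lambda_0\subseteq\Lambda_0$, and $\delta$ is an algebraic integer.

Put $t_n=1/(\beta_0\cdots\beta_{n-1})$, so that $t_0=1$ and $t_{n+p}=t_n/\delta$. If $e_0e_1\cdots$ is the greedy expansion of $1$ from position $n$, then
\[
	t_n=\sum_{k=0}^{+\infty}e_kt_{n+k+1}=\sum_{j=1}^{p}c_{n,j}t_{n+j},
	\qquad\text{where }
	c_{n,j}=\sum_{\ell=0}^{+\infty}\frac{e_{j-1+\ell p}}{\delta^{\ell}}.
\]
The $c_{n,j}$ are non-negative, they lie in $\Q(\delta)$ by eventual periodicity, and $c_{n,1}\ge e_0\ge1$.

Choose a $\Q(\delta)$-linear form $f$ on the $\Q(\delta)$-span of the $t_n$ such that $f(1)=1$. The real sequence $\rho_n=f(t_n)/t_n$ has period $p$. Moreover, $\rho_n$ is the average of $\rho_{n+1},\ldots,\rho_{n+p}$ with the weights $c_{n,j}t_{n+j}/t_n$, the first of which is positive. So if $\rho_n$ is maximal, then so is $\rho_{n+1}$. The sequence is therefore constant, equal to $\rho_0=1$. We obtain $t_n=f(t_n)\in\Q(\delta)$, and then $\beta_n=t_n/t_{n+1}\in\Q(\delta)$.
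\end{proof}

\section{Spectrum and conjugates of the product of the bases}
\label{sec:conj}

In this section, we assume that the sets $F_n$ are finite. We fix an embedding $\sigma$ of the field $K=\Q(\beta_0,\ldots,\beta_{p-1})$ into $\C$, and we set
\[
	g(x)=\sigma(x)-x.
\]
The map $g$ is additive and vanishes on $\Z$. For non-negative $x,y\in K$, not both zero, let
\begin{equation}
\label{eq:Phi}
	\Phi(x,y)=\frac{y\,\sigma(x)-x\,\sigma(y)}{x+y}=\frac{y\,g(x)-x\,g(y)}{x+y}.
\end{equation}
Geometrically, the segment of $\R\times\C$ that joins $(x,\sigma(x))$ to $(-y,\sigma(-y))$ passes through $(0,\Phi(x,y))$. We define $C_n\subset\C$ as the convex hull of the finite set
\[
	\{\Phi(x,y) : x,y\in F_n,\ 0<x+y\le1\}.
\]
This possibly degenerate polygon satisfies $C_n=-C_n$, since $\Phi(y,x)=-\Phi(x,y)$.

\begin{example}
Let $p=1$, let $\varphi$ be the golden ratio and let $\sigma(\sqrt5)=-\sqrt5$. For the base $\varphi^2$, one finds $F_0=\{0,\varphi^{-2},\varphi^{-1},1\}$ and $C_0=[-\sqrt5,\sqrt5]$. For the base $\varphi$, one finds $F_0=\{0,\varphi^{-1},1\}$ and $C_0=\{0\}$. The two situations correspond to the two steps in the proof of Proposition~\ref{pro:conj} below.
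\end{example}

\begin{lemma}
\label{lem:polygon}
For every $n$, the following properties hold.
\begin{enumerate}
\item If $u\in\beta_nF_n$ and $u\le m_n$, then $g(u)\in C_{n+1}$.
\item We have $\sigma(\beta_n)C_n\subseteq C_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $u=a+r$ with $a\in\II{0}{m_n-1}$ and $r\in[0,1]$. By~\eqref{eq:closed} with the digits $a$ and $a+1$, both $r$ and $1-r$ lie in $F_{n+1}$. Since $g(1-r)=-g(r)$, we get $g(u)=g(r)=\Phi(r,1-r)\in C_{n+1}$.

(2) Let $x,y\in F_n$ with $0<x+y\le1$, and put $u=\beta_nx$ and $v=\beta_ny$. The first expression in~\eqref{eq:Phi} gives $\sigma(\beta_n)\Phi(x,y)=\Phi(u,v)$, so we must show that $\Phi(u,v)\in C_{n+1}$. By symmetry, we may assume that $v\le u$. Since $u+v\le m_n+1\le2m_n$, we have $v\le m_n$, and so $-g(v)\in C_{n+1}$ by~(1).

If $u\le m_n$, then $g(u)\in C_{n+1}$ as well, and $\Phi(u,v)$ is a convex combination of $g(u)$ and $-g(v)$ by~\eqref{eq:Phi}. If $u>m_n$, put $u'=u-m_n$. Then $0<u'+v\le1$, and $u',v\in F_{n+1}$ by~\eqref{eq:closed}. As $g(u')=g(u)$, we have
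\[
	\Phi(u,v)=\frac{u'+v}{u+v}\,\Phi(u',v)+\frac{m_n}{u+v}\,\bigl(-g(v)\bigr),
\]
which is again a convex combination of two points of $C_{n+1}$.
\end{proof}

\begin{proposition}
\label{pro:conj}
If the sets $F_n$ are finite and $\sigma$ is not the inclusion, then $|\sigma(\delta)|<1$.
\end{proposition}

\begin{proof}
Assume that $|\sigma(\delta)|\ge1$.

\emph{Step 1: the polygons collapse.} By Lemma~\ref{lem:polygon}(2), we have $\sigma(\delta)C_n\subseteq C_n$. Let $z$ be a point of $C_n$ of maximal modulus. All the points $\sigma(\delta)^kz$ with $k\in\N$ lie in $C_n$ and have maximal modulus, so they are among its finitely many vertices. If $z\ne0$, this forces $\sigma(\delta)^k=1$ for some $k\ge1$, and thus $\delta^k=1$, which is absurd. Hence $C_n=\{0\}$ for all $n$, and Lemma~\ref{lem:polygon}(1) gives
\begin{equation}
\label{eq:vanish}
	g(u)=0\quad\text{for all } u\in\beta_nF_n \text{ with } u\le m_n.
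\end{equation}

\emph{Step 2: the variation of $g$.} Let $0=x_0<\cdots<x_k=1$ be the elements of $F_n$, let $d_j=x_j-x_{j-1}$, and let
\[
	V_n=\sum_{j=1}^k|g(x_j)-g(x_{j-1})|=\sum_{j=1}^k|g(d_j)|
\]
be the total variation of $g$ on $F_n$. The numbers $y_j=\max(0,\beta_nx_j-m_n)$ lie in $F_{n+1}$ by~\eqref{eq:closed}, and $g(y_j)=g(\beta_nx_j)$ by~\eqref{eq:vanish}. The variation of $g$ along the chain $y_0\le\cdots\le y_k\le1$ of points of $F_{n+1}$ is at most $V_{n+1}$, that is,
\[
	\sum_{j=1}^k|g(\beta_nd_j)|+|g(\beta_n)|\le V_{n+1}.
\]
The definition of $g$ gives $\sigma(\beta_n)g(d)=g(\beta_nd)-d\,g(\beta_n)$ for all $d\in K$. Since the $d_j$ are positive with sum $1$, we obtain
\begin{equation}
\label{eq:variation}
	|\sigma(\beta_n)|\,V_n
	=\sum_{j=1}^k|g(\beta_nd_j)-d_j\,g(\beta_n)|
	\le\sum_{j=1}^k|g(\beta_nd_j)|+|g(\beta_n)|
	\le V_{n+1}.
\end{equation}
When $g(\beta_n)\ne0$, the first inequality is strict. Indeed, equality would make every $g(\beta_nd_j)$ a non-positive real multiple of $g(\beta_n)$, whereas these numbers add up to $g(\beta_n)$. As $\sigma$ is not the inclusion, we do have $g(\beta_n)\ne0$ for some $n\in\II{0}{p-1}$. No $\sigma(\beta_n)$ is zero, so chaining~\eqref{eq:variation} for $n=0,\ldots,p-1$ gives $|\sigma(\delta)|\,V_0<V_p=V_0$. This contradicts $|\sigma(\delta)|\ge1$.
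\end{proof}

\section{Finite automata for the representations of zero}
\label{sec:main}

The last ingredient is the classical discreteness of Pisot spectra, which goes back to Garsia~\cite{Garsia}; compare~\cite[Proposition~24]{CCMP}.

\begin{lemma}
\label{lem:pisot}
Suppose that $\delta$ is a Pisot number and that $\beta_0,\ldots,\beta_{p-1}\in\Q(\delta)$. For all $\D$ and $n$, every bounded subset of $X_n(\D)$ is finite.
\end{lemma}

\begin{proof}
Cutting a word $w$ over $\D$ into blocks of length $p$ from the right, we write $s(w)$ as a polynomial in $\delta$ with coefficients in a finite set $A\subset\Q(\delta)$ that does not depend on $w$. Choose an integer $N\ge1$ such that $NA$ consists of algebraic integers. Then $Ns(w)$ is an algebraic integer of $\Q(\delta)$. Its image under any embedding $\sigma$ other than the inclusion has modulus at most $N\max_{a\in A}|\sigma(a)|/(1-|\sigma(\delta)|)$. A bound on $|s(w)|$ thus leaves finitely many possible values.
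\end{proof}

\begin{theorem}
\label{thm:main}
For an alternate base $\B$ with product $\delta$, these four conditions are equivalent.
\begin{enumerate}
\item For every tuple $\D$ of alphabets of integers, some finite B\"uchi automaton accepts $Z(\B,\D)$.
\item For at least one tuple $\D$ with $D_i\supseteq\II{-\ceil{\beta_i}+1}{\ceil{\beta_i}-1}$ for all $i$, some finite B\"uchi automaton accepts $Z(\B,\D)$.
\item The sets $F_0,\ldots,F_{p-1}$ are finite.
\item The number $\delta$ is Pisot, and $\beta_0,\ldots,\beta_{p-1}\in\Q(\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Take $\D=\M$.

$(2)\Rightarrow(3)$. Fix $n$ and let $x\in F_n$, say $x=s(w)$ with $w$ over $\M$ and $|w|\equiv n\bmod p$. Since $\beta_k[0,1]\subseteq\II{0}{m_k}+[0,1]$ for all $k$, we can write $x=\val_n(z)$ with $z_k\in\II{0}{m_{n+k}}$. Let $\bar z$ be the word $z$ with all signs changed. By~\eqref{eq:split}, the word $w\bar z$ lies in $Z(\B,\D)$. Choose an accepting path for it, and let $q(x)$ be the state reached after $w$. Suppose that $q(x)=q(x')$, where $x'\in F_n$ comes with the words $w'$ and $z'$. Then $w\bar z'$ is accepted too, and~\eqref{eq:split} gives $x-x'=0$. So $F_n$ has at most as many elements as the automaton has states.

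$(3)\Rightarrow(4)$. By~\eqref{eq:RF}, $\B$ is a Parry alternate base. By Theorem~\ref{thm:parry}, $\delta$ is an algebraic integer and $K=\Q(\delta)$. By Proposition~\ref{pro:conj}, $\delta$ is a Pisot number.

$(4)\Rightarrow(1)$. We use the zero automaton of~\cite{Frougny,CCMP}. Let $d$ be the largest modulus of a digit of $\D$ and let $c=d/(\min_i\beta_i-1)$, so that $|\val_n(z)|\le c$ whenever all $|z_k|\le d$. By~\eqref{eq:split}, an infinite word over $\D$ has value zero if and only if $|s(w)|\le c$ for all its prefixes $w$. Take as states the pairs $(n,x)$ with $n\in\Z/p\Z$ and $x\in X_n(\D)\cap[-c,c]$. Let $(0,0)$ be initial and let all states be final. For $a\in D_n$, draw an edge labeled $a$ from $(n,x)$ to $(n+1,\beta_nx+a)$ whenever the latter is a state. This automaton accepts $Z(\B,\D)$, and it is finite by Lemma~\ref{lem:pisot}.
\end{proof}

Together with~\eqref{eq:RF}, the implication $(4)\Rightarrow(3)$ gives~\cite[Theorem~25]{CCMP}.

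\begin{corollary}
\label{cor:parry}
An alternate base whose product $\delta$ is a Pisot number and whose entries lie in $\Q(\delta)$ is a Parry alternate base.
\end{corollary}

Theorem~\ref{thm:main} contains~\cite[Theorem~28]{CCMP}. In that statement, the second condition requires that $D_i\supseteq\II{-\floor{\beta_i}}{\floor{\beta_i}}$ for all $i$ and that $\floor{\beta_j}\ge\ceil{\delta}-1$ for some $j$. The last inequality serves to ensure that $D_j\supseteq\II{-\ceil{\delta}+1}{\ceil{\delta}-1}$, and it should be read in this way: taken literally, it fails for $\B=(2,2)$, which satisfies (1) and~(4). So read, the condition follows from~(1). Under either reading, it implies~(2).

For $p=1$, the implication $(3)\Rightarrow(4)$ gives the theorem of Akiyama and Komornik quoted in the introduction, since a set without accumulation points has a finite intersection with $[0,1]$.

\section{An automaton for normalization}
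\label{sec:norm}

The \emph{normalization} over $\D$ maps each infinite word $a$ over $\D$ with $\val_0(a)\in[0,1)$ to the greedy expansion $b$ of $\val_0(a)$ from position $0$. An automaton \emph{computes} it if it accepts exactly the corresponding sequences of pairs $(a_n,b_n)_{n\in\N}$. In~\cite{CCMP}, greedy expansions are recognized through the lexicographic theory of~\cite{CC}. We use a numerical form of the same automaton, which keeps track of an upper bound on the value of the unread digits.

\begin{lemma}
\label{lem:greedy}
Let $b$ be an infinite word with $b_n\in\II{0}{m_n}$ for all $n$. Put $y_0=1$ and $y_{n+1}=\beta_n\min(1,y_n)-b_n$. Then $b$ is the greedy expansion of a number in $[0,1)$ if and only if $y_n>0$ for all $n$ and $y_n>1$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $r_n=\val_n(b_nb_{n+1}\cdots)\ge0$. Since $\beta_nr_n=b_n+r_{n+1}$, the word $b$ is the greedy expansion of a number in $[0,1)$ if and only if $r_n<1$ for all $n$. Put $h_n=\min(1,y_n)-r_n$, and note that
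\[
	y_{n+1}-r_{n+1}=\beta_nh_n.
\]

Suppose that all $r_n<1$. By induction, $h_n>0$ for all $n$, so $y_n>0$. If we had $y_n\le1$ for all large $n$, then eventually $h_{n+1}=\beta_nh_n$, which is incompatible with $0<h_n\le1$.

Conversely, suppose that $(y_n)$ has the two stated properties. Then $(h_n)$ is bounded and $h_{n+1}\le\beta_nh_n$, with strict inequality infinitely often. If some $h_n$ were non-positive, a later term would be negative and the sequence would tend to $-\infty$. Hence $h_n>0$, and so $r_n<1$, for all $n$.
\end{proof}

\begin{theorem}
\label{thm:norm}
Suppose that $\delta$ is a Pisot number and that $\beta_0,\ldots,\beta_{p-1}\in\Q(\delta)$. For every $\D$, one can effectively construct a finite deterministic B\"uchi automaton that computes the normalization over $\D$.
\end{theorem}

\begin{proof}
Consider the zero automaton of the proof of Theorem~\ref{thm:main} for the alphabets $D_i-\II{0}{m_i}$. Our states are the triples $(n,x,y)$, where $(n,x)$ is a state of that automaton and $y\in X_n(\M)\cap(0,\max_i\beta_i]$. There are finitely many of them by Lemma~\ref{lem:pisot}. The initial state is $(0,0,1)$, and the final states are those with $y>1$. For $a\in D_n$ and $b\in\II{0}{m_n}$, we draw the edge
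\[
	(n,x,y)\xrightarrow{\ (a,b)\ }\bigl(n+1,\ \beta_nx+a-b,\ \beta_n\min(1,y)-b\bigr)
\]
whenever its end is a state. The second component checks that the two words have the same value. By Lemma~\ref{lem:greedy}, the third one checks that the second word is the greedy expansion of a number in $[0,1)$. The accessible states are found by following the edges from $(0,0,1)$, using exact arithmetic in $\Q(\delta)$.
\end{proof}

\section{Further work}

The alphabets in Theorem~\ref{thm:main}(2) cannot all be shortened. If $D_i=\II{-m_i+1}{m_i-1}$ for every $i$, then each digit of $D_i$ has modulus less than $\beta_i-1$. Every tail then has a value of modulus less than $1$, so the null word is the only representation of zero, whatever the base. It would be interesting to know which bases admit a finite automaton when only some of the alphabets are shortened.

The paper~\cite{CCMP} also relates automata to spectra in complex bases, a topic that we have neither used nor treated. Both steps of Proposition~\ref{pro:conj} rely on the order of the real line, and we do not know whether they have a counterpart in that setting.

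\end{document}
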